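\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Comment on the zero-mass limit of Dirac and Majorana neutrinos
in a gravitational field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

In a Comment \cite{np} on the letter of Singh, Mobed and Papini
\cite{singh}, Nieves and Pal conclude that gravity separates Dirac from
Majorana neutrinos only through effects that carry factors of $m/E$ and
disappear with the mass. We call that Comment (I). Its conclusion rests
on an analogy with the flat-space confusion theorem \cite{kayser}.
Menon and Thalapillil later derived it for weak fields \cite{menon}.
Lai and Xue found equal scattering amplitudes at first order in a
spherical field, and left higher orders and other geometries open
\cite{lai}. In flat space, Akhmedov and Trautner showed that processes
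with several neutrinos are no exception \cite{akhmedov}.

Here we treat a field that is initially static and then evolves
arbitrarily, without expanding in that field or in the coupling to the
apparatus. The answer is governed by the number $2k$ of zero modes of
the initial spatial Dirac operator. If $k=0$, all probabilities agree up
to terms of order $m^2/E^2$, and this order is optimal. In general, the
largest difference that survives as $m\to0$ is exactly $1-(k+1)/4^k$.
The conclusion of (I) therefore extends to strong, time-dependent fields
if and only if $k=0$. We also give an exact vacuum solution of
Einstein's equations in which it fails at arbitrarily high energy.

We consider the metric
\begin{equation}
\label{metric}
ds^2=N^2\,(dt^2-h_{ij}\,dx^idx^j)\,,\qquad t\le T\,,
\end{equation}
a form that every globally hyperbolic metric admits \cite{bernal}. Space
is a complete connected spin three-manifold without boundary. It is
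either compact or asymptotically flat, the latter meaning that
$\partial^n(h_{ij}-\delta_{ij})=O(r^{-1-n})$ for $n\le2$ at $t=0$. Both
$N$ and $h$ are smooth and bounded, with bounded derivatives, $h$ is
uniformly positive, and $0<N_0\le N\le1$. They are independent of $t$
for $t\le0$ and otherwise unrestricted.

Let $D$ be the two-component Dirac operator of $h$, which is
$-i\vec\sigma\cdot\vec\nabla$ in flat space. We rescale the spinor by
$N^{3/2}(\det h)^{1/4}$ and identify the slices by parallel transport in
$dt^2-h$ \cite{bgm}. The Dirac equation for $\psi=(\psi_L,\psi_R)$ then
reads
\begin{equation}
\label{H}
i\partial_t\psi=H\psi\,,\qquad
H=\begin{pmatrix}-D&\mu\\ \mu&D\end{pmatrix},\qquad \mu=mN\,.
\end{equation}
We write $U_t$ for its unitary propagator from $0$ to $t$, and $\beta$
for the matrix that exchanges $L$ and $R$. Let $C$ be $i\sigma_2$ times
complex conjugation. It commutes with $D$ and obeys $C^2=-1$, so $u$ and
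$Cu$ are orthogonal. The square-integrable solutions of $Du=0$ at $t=0$,
called harmonic spinors, thus form a space of even dimension $2k$.
Charge conjugation is $(u,v)^c=(-Cv,Cu)$. It anticommutes with $H$ and
commutes with $U_t$.

As stressed in (I), self-conjugacy must be imposed on the field. With
$\Psi(F)=\int F^\dagger\Psi$, a Majorana field obeys
$\Psi(F)^\dagger=\Psi(F^c)$. Either kind of field starts in its ground
state, in which Wick's theorem holds and
\begin{equation}
\langle\Psi(F)\Psi(G)^\dagger\rangle=\langle F,\Pi G\rangle\,,\qquad
\Pi=\tfrac12(1+\sgn H)\,,
\end{equation}
with $H$ taken at $t=0$. The left-handed field at time $t$ is
$\nu_t(f)=\Psi(U_t^\dagger(f,0))$. The contractions
$\langle\nu\nu^\dagger\rangle$ and $\langle\nu^\dagger\nu\rangle$ are
the same in both theories. The contraction
$\langle\nu_t(f)\nu_{t'}(f')\rangle$ is zero for a Dirac field, and for
a Majorana field it is
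\begin{equation}
\label{Delta}
\Delta=\big\langle U_t^\dagger(f,0),\,\Pi\,U_{t'}^\dagger(0,Cf')
\big\rangle\,.
\end{equation}

To say what can be observed, we couple the field during $0\le t\le T$ to
a quantum apparatus, which contains all sources and detectors. In the
interaction picture the coupling is a finite sum of charged and neutral
current terms,
\begin{equation}
\label{V}
\begin{split}
V(t)={}&\sum_a\big[J_a\,\nu_t(f_a)+\text{h.c.}\big]\\
&+\sum_{a,b}K_{ab}\,\nu_t(f_a)^\dagger\nu_t(f_b)\,.
\end{split}
\end{equation}
The $f_a(t)$ are unit spinors supported in a bounded region. The
$J_a(t)$ are bounded fermionic operators that raise the lepton number of
the apparatus by one. The $K_{ab}(t)=K_{ba}(t)^\dagger$ are bounded
bosonic operators that conserve it. The apparatus starts uncorrelated
with the field, and an outcome is an apparatus operator $0\le O\le1$.
Both $O$ and the initial state commute with the lepton number and the
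fermion parity of the apparatus. We call these data an experiment, and
denote the probabilities of the outcome in the two theories by $P_D$ and
$P_M$. Any number of neutrinos may take part, including pairs created by
gravity.

Fix any length $\ell$ and put $W_t=D-i(m^2+\ell^{-2})^{1/2}$. The total
strength $g$, assumed finite, and the energy $E$ of the experiment are
defined by
\begin{align}
g&=\int_0^T\!dt\,\Big(\sum_a\|J_a\|+\sum_{a,b}\|K_{ab}\|\Big)\,,\\
E^{-1}&=\sup_{a,t}\|W_t^{-1}f_a(t)\|\,.
\end{align}
For wave packets with well-defined momenta far above $1/\ell$, $E$ is
the lowest of their energies, up to redshift factors. Our two main
statements are the following.

\medskip
(A) \emph{If $k=0$, then for every $m>0$ and every experiment,}
\begin{equation}
\label{A}
|P_M-P_D|\le2B^2g^2(1+g)^2\,\frac{m^2}{E^2}\,,
\end{equation}
\emph{where $B$ depends only on the metric, on $T$ and $\ell$, and on
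the region occupied by the apparatus. If $k>0$, this still holds for
$m\ell\ge1$.}

\medskip
(B) \emph{For every fixed experiment $P_M-P_D$ has a limit as $m\to0$,
and}
\begin{equation}
\label{B}
\sup_{\rm experiments}\ \lim_{m\to0}|P_M-P_D|=1-\frac{k+1}{4^k}\,.
\end{equation}
\emph{The supremum is unchanged if the apparatus may operate only during
a prescribed time interval, however late.}
\medskip

We begin the proof of (A) by reducing it to a bound on $\Delta$. The
device is Gaussian interpolation. Related comparisons of Gaussian
environments are known for open quantum systems \cite{open}. Take two
independent Majorana fields and put
\begin{equation}
\nu^{(s)}=e^{i\varphi/2}\big(\cos\vartheta\,\nu^{1}
+i\sin\vartheta\,\nu^{2}\big)\,,\qquad s=e^{i\varphi}\cos2\vartheta\,.
\end{equation}
This field has canonical equal-time anticommutators, so
$\|\nu^{(s)}_t(f_a)\|=1$. Its contraction $\langle\nu\nu\rangle$ is
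$s\Delta$, and those of $\nu$ with $\nu^\dagger$ do not depend on $s$.
Using it in Eq.\ (\ref{V}) defines a unitary theory and a probability
$P(s)$ for each $|s|\le1$, with $P(0)=P_D$ and $P(1)=P_M$.

Expand $P(s)-\frac12$ in the Dyson series on both sides of $O-\frac12$.
By lepton number conservation, each nonzero term has equally many fields
$\nu$ and $\nu^\dagger$. By Wick's theorem it is then a polynomial in
$|s|^2$. The operator $\partial_s\partial_{\bar s}$ marks a pair of
$\nu$'s and a pair of $\nu^\dagger$'s in all possible ways. It replaces
each pair by a factor of modulus at most $\delta$, the supremum of
$|\Delta|$ over the modes and times in Eq.\ (\ref{V}). The pairings of
the other fields add up to their expectation value in the theory $s$.
The series therefore converges uniformly for $|s|\le1$ together with its
first two derivatives.

The unmarked vertices are bosonic, so they do not affect the sign that
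arises when the marked fields are removed. Summing over them restores
unitary evolution operators between the marked vertices, and these have
norm one. Each marked vertex can lie on either side of $O$, and after
integration it contributes at most $2g$. There are four, three or two
such vertices, since a neutral current vertex can carry two marks. As
the pairs are unordered and $\|O-\frac12\|\le\frac12$,
\begin{equation}
\begin{split}
|\partial_s\partial_{\bar s}P|&\le\frac{\delta^2}{2}
\Big[\frac{(2g)^4}{4}+(2g)^3+\frac{(2g)^2}{2}\Big]\\
&\le2g^2(1+g)^2\delta^2\,.
\end{split}
\end{equation}
With $x=|s|^2$ we have $\partial_s\partial_{\bar s}P=(xP')'$. Two
integrations from $x=0$ give
\begin{equation}
\label{compare}
|P_M-P_D|\le2g^2(1+g)^2\delta^2\,.
\end{equation}
It remains to show that $\delta\le Bm/E$.

One contribution to $\Delta$ comes from the initial state, through the
block $S=(\sgn H)_{RL}$. For real $y$, eliminating $\psi_L$ from
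$(H-iy)\psi=(f,0)$ gives $Q\psi_R=f$, where
\begin{equation}
\label{Q}
Q=(D+iy)\,\mu^{-1}(D-iy)+\mu\,.
\end{equation}
Put $\Omega=(D^2+N_0m^2)^{1/2}$. Since $mN_0\le\mu\le m$, we have, as
quadratic forms,
\begin{equation}
\frac{\Omega^2+y^2}{m}\le Q\le\frac{\Omega^2+y^2}{mN_0}\,.
\end{equation}
In particular $H$ has no kernel, so the ground state is unique. We
invert these inequalities and use $\sgn H=\pi^{-1}\int dy\,(H-iy)^{-1}$,
with symmetric limits of integration. The result is
\begin{equation}
\label{S}
N_0\,m\,\Omega^{-1}\le S\le m\,\Omega^{-1}\,.
\end{equation}

To control $\Omega^{-1}$ at small $m$, extend $r$ to a function $r\ge1$
on all of space, with $r=1$ in the compact case. We claim that $k=0$
implies
\begin{equation}
\label{hardy}
\|\nabla u\|+\|u/r\|\le c_0\|Du\|\,.
\end{equation}
The Lichnerowicz formula is $D^2=\nabla^\dagger\nabla+R/4$, where $R$ is
the scalar curvature \cite{lich}. At infinity $R=O(r^{-3})$, so Hardy's
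inequality lets us absorb the curvature term outside a large compact set
$\mathcal K$. This gives
\begin{equation}
\|\nabla u\|+\|u/r\|\le c\,\big(\|Du\|+\|u\|_{L^2(\mathcal K)}\big)\,,
\end{equation}
which, by Rellich's theorem, also shows that $k$ is finite. If Eq.\
(\ref{hardy}) failed, there would be a sequence with left side equal to
one and $Du_n\to0$. A subsequence would converge locally to some
$u\ne0$ with $Du=0$ and with $\nabla u$ and $u/r$ in $L^2$. In the
compact case this contradicts $k=0$. Otherwise, let $w$ be $u$
multiplied by a smooth cutoff that keeps only an asymptotic region.
There $D$ differs from the flat operator $D_{\rm flat}$ by
$O(r^{-1})\nabla+O(r^{-2})$, so $rD_{\rm flat}w$ is in $L^2$. The dual
form of Hardy's inequality gives $\|w\|\le2\|rD_{\rm flat}w\|$, an
additive polynomial being excluded because $w/r$ is in $L^2$. Thus $u$
is square integrable, which again contradicts $k=0$.

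By finite propagation speed, the spinors in Eq.\ (\ref{Delta}) are
supported at $t=0$ in a fixed compact set. Let $0\le\chi\le1$ be smooth,
compactly supported and equal to one on that set. Equation
(\ref{hardy}) gives $\|W_0\chi u\|\le c_1\|\Omega u\|$, where
\begin{equation}
c_1=1+N_0^{-1/2}+c_0\sup\,r\,(|\nabla\chi|+\chi/\ell)\,.
\end{equation}
For $f$ supported in that set,
$\langle f,u\rangle=\langle f,\chi u\rangle$, and hence
\begin{equation}
\label{IR}
\|\Omega^{-1}f\|\le c_1\|W_0^{-1}f\|\,.
\end{equation}
If $m\ell\ge1$, then $W_0^\dagger W_0\le2\Omega^2/N_0$, and Eq.\
(\ref{IR}) holds for any $k$ with $c_1=(2/N_0)^{1/2}$.

The other contribution to $\Delta$ is the change of chirality during
propagation. The operator $\dot D$ is of first order with bounded
coefficients. By ellipticity,
$\|\dot Du\|\le\kappa(t)\|(D-i/\ell)u\|$ for some bounded $\kappa$.
Define the mass-independent quantities
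\begin{equation}
b(t)=\sup_x\,(|\dot N|+|\nabla N|)\,,\quad
Z=\exp\!\int_0^T\!(\kappa+b)\,dt\,.
\end{equation}
In the next two estimates we may take smooth, compactly supported
solutions of Eq.\ (\ref{H}), since they are dense. We have
\begin{equation}
(i\partial_t-H)W_t\psi=\big(i\dot D+[D,\mu]\beta\big)\psi\,.
\end{equation}
Because $m\|\psi\|\le\|W_t\psi\|$, the right side has norm at most
$(\kappa+b)\|W_t\psi\|$. Therefore
\begin{equation}
\label{blue}
\|W_t\psi(t)\|\le Z\,\|W_0\psi(0)\|\,.
\end{equation}

Now let $\psi(0)$ be purely left-handed and of unit norm, and set
$\phi=(H+D)\psi=(\mu\psi_R,\ \mu\psi_L+2D\psi_R)$. Equation (\ref{H})
gives $\|\psi_R\|\le\min(1,mT)$, so
\begin{equation}
2\|W_t\psi_R\|\le\eta\,,\qquad \eta\equiv\|\phi\|+m(3+2T/\ell)\,.
\end{equation}
Moreover,
\begin{equation}
(i\partial_t-H)\phi=\big(i\dot\mu+[D,\mu]\big)\beta\psi
+(0,\,2i\dot D\psi_R)\,.
\end{equation}
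No derivative of the large component $\psi_L$ appears on the right. It
follows that $\dot\eta\le mb+\kappa\eta\le(\kappa+b)\eta$. Since
$\|\phi(0)\|\le m$, we obtain
\begin{equation}
\label{flip}
\|W_t\psi_R(t)\|\le mZ\,(2+T/\ell)\,.
\end{equation}
The same argument with $H-D$ gives this bound with $L$ and $R$
exchanged.

Write Eq.\ (\ref{Delta}) as $\Delta=\langle F,\Pi G\rangle$. The
adjoints of Eqs.\ (\ref{blue}) and (\ref{flip}) state that
\begin{equation}
\begin{split}
\|W_0^{-1}F\|,\ \|W_0^{-1}G\|&\le Z/E\,,\\
\|F_R\|,\ \|G_L\|&\le Z(2+T/\ell)\,m/E\,.
\end{split}
\end{equation}
Since $F$ and $G$ have unit norm, Eqs.\ (\ref{S}) and (\ref{IR}) give
\begin{equation}
\label{SS}
|\langle G_R,SF_L\rangle|\le
m\|\Omega^{-1/2}G_R\|\,\|\Omega^{-1/2}F_L\|\le c_1Z\frac mE\,.
\end{equation}
Finally,
$|\Delta|\le\|F_R\|+\|G_L\|+\frac12|\langle G_R,SF_L\rangle|$. Together
with Eq.\ (\ref{compare}), this proves (A) with
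\begin{equation}
B=Z\,\big(4+2T/\ell+c_1/2\big)\,.
\end{equation}

The order $m^2/E^2$ cannot be improved in any of these geometries. Given
orthonormal modes $a_j$ of the left-handed field, take an apparatus of
empty fermionic levels $d_j$ with
\begin{equation}
\label{swap}
V=\theta(t)\sum_j\big(d_j^\dagger a_j+a_j^\dagger d_j\big)\,,\qquad
\int\theta\,dt=\frac\pi2\,.
\end{equation}
When the $a_j$ are constant in time, this transfers their state to the
apparatus, $d_j\to-ia_j$. Take two modes, and let the outcome be that
exactly one level is occupied. Wick's theorem applied to
$n_1+n_2-2n_1n_2$ gives
\begin{equation}
\label{odd}
P_D-P_M=2\,|\langle a_1a_2\rangle_M|^2\,.
\end{equation}
Choose the modes $f$ and $Cf$, and let the pulse $\theta\ge0$ shrink to
$t=0$, keeping $g=\pi$. Then
$\langle a_1a_2\rangle_M=-\frac12\langle f,Sf\rangle$. By Eq.\ (\ref{S})
and Jensen's inequality,
\begin{equation}
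P_D-P_M\ge\frac{N_0^2\,m^2}{2\|W_0f\|^2}\,,
\end{equation}
and $\|W_0f\|$ is comparable to $E$ for a packet of well-defined
momentum.

We turn to (B), and first find the limit of the initial state. At $t=0$
write $H=H_0+mN\beta$, and let $\Pi_0$ project onto the harmonic
spinors. We claim that, weakly,
\begin{equation}
\label{limit}
\lim_{m\to0}\sgn H=\sgn H_0+\beta\,\Pi_0\,,
\end{equation}
with $\sgn0=0$. For a vector orthogonal to $\ker H_0$, the spectral
measure of $H$ converges weakly to that of $H_0$, which has no atom at
zero. This proves the claim between such vectors.

On $\ker H_0$, take an eigenvector $\phi$ of $\Pi_0N\beta\Pi_0$ with
eigenvalue $e$. There $\Pi_0N\Pi_0$ is positive definite and commutes
with $\beta$, so $e\ne0$ and $\beta\phi=(\sgn e)\phi$. For nonreal
$\zeta$ put $\mathcal R=(H/m-\zeta)^{-1}$, which is bounded uniformly in
$m$. The identity
\begin{equation}
\mathcal RH_0v=mv-m\mathcal R(N\beta-\zeta)v
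\end{equation}
shows that $\mathcal R\to0$ strongly on the orthogonal complement of
$\ker H_0$. Now $(H/m-\zeta)\phi$ is $(e-\zeta)\phi$ plus a fixed vector
in that complement, so $\mathcal R\phi\to\phi/(e-\zeta)$. The spectral
measure of $H/m$ in $\phi$ thus concentrates at $e$. Hence
$(\sgn H)\phi\to\beta\phi$ in norm, which completes the proof of Eq.\
(\ref{limit}).

The propagator $U_t$ differs from the massless one by at most $mT$ in
norm, and the Dyson series is dominated uniformly in $m$. Both
probabilities therefore converge. Their limits are those of a massless
Weyl field $a$ whose initial contractions are
\begin{equation}
\label{weyl}
\begin{split}
\langle a(f)a(f')^\dagger\rangle&=\tfrac12\langle f,(1-\sgn D)f'\rangle\,,\\
\langle a(f)a(f')\rangle&=\tfrac s2\langle f,\Pi_0Cf'\rangle\,,
\end{split}
\end{equation}
with $s=0$ for Dirac and $s=1$ for Majorana neutrinos. These states
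factorize between the zero modes and the rest, and they agree on the
rest. Choose an orthonormal basis of harmonic spinors with
$u_{2j}=Cu_{2j-1}$, and put $a_j=a(u_j)$. On the Fock space of these
modes, of dimension $4^k$, the Dirac state is maximally mixed. The
Majorana state is
\begin{equation}
\label{pairs}
2^{-k/2}\prod_{j=1}^k\big(1+a_{2j-1}^\dagger a_{2j}^\dagger\big)
|0\rangle=\sum_{n=0}^k\sqrt{p_n}\,|n\rangle\,,
\end{equation}
where $p_n=2^{-k}\binom kn$ and $|n\rangle$ is a unit vector with $2n$
occupied modes.

Probabilities do not depend on the phase of $s$. Averaging over that
phase replaces Eq.\ (\ref{pairs}) by the mixture
$\sum_np_n|n\rangle\langle n|$. No difference of probabilities can
exceed the trace distance between this mixture and the maximally mixed
state, which is
\begin{equation}
\sum_{n=0}^k\big(p_n-4^{-k}\big)=1-\frac{k+1}{4^k}\,.
\end{equation}
To attain this value, let $f_j(t)$ be the massless evolution of $u_j$,
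and use Eq.\ (\ref{swap}) with the modes $\nu_t(f_j(t))$ in any time
interval. In the limit these modes are the constant operators $a_j$. Let
$O$ project onto the span of the transferred vectors $|n\rangle$. Then
$P_M\to1$ and $P_D\to(k+1)/4^k$. If space is not compact, we approximate
the $f_j(t)$ in norm by compactly supported spinors. This changes each
probability by at most twice the integrated norm of the change in $V$,
uniformly in $m$. This proves (B).

Which case occurs is related to the sign of the initial energy density
$\rho$, vacuum energy included. The number $k$ is conformally invariant,
so it can be computed from the physical metric $N^2h$. On a static slice
Einstein's equations give this metric the scalar curvature
$16\pi G_N\rho$. If $\rho\ge0$, the Lichnerowicz formula makes every
harmonic spinor covariantly constant, as in Witten's proof of positive
energy \cite{witten}. In infinite volume such a spinor must vanish. In a
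compact space $u$ and $Cu$ would form a parallel spin frame, which
requires a flat torus with periodic boundary conditions. Thus $\rho\ge0$
guarantees Eq.\ (\ref{A}) for all masses, except on that torus, where
$k=1$ and Eq.\ (\ref{B}) gives $1/2$.

Without the energy condition, Eq.\ (\ref{B}) can be arbitrarily close to
one. Hitchin showed that the number of harmonic spinors is unbounded
among the Berger metrics $h_B$ on the three-sphere \cite{hitchin}.
Gibbons used level crossings of this kind to exhibit anomalous creation
of massless neutrinos \cite{gibbons}. Let $\varrho$ be smooth and
positive away from one point of the sphere, and equal to the geodesic
distance near that point. Then $\varrho^{-4}h_B$ is an asymptotically
flat metric on $\mathbb R^3$, and each harmonic spinor $u$ of $h_B$
gives a square-integrable one, $\varrho^2u$. We may let this metric
evolve into the Euclidean one before the apparatus is switched on. The
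difference is then seen in a region that is exactly flat.

If the past is not static, a difference can also survive in nonzero
modes, with no matter present. Take $N=e^{-t}$ for all $t$, and let $h$
be a compact metric of curvature $-1$. This is the contracting Milne
universe, a locally flat vacuum solution. Let $Du=\lambda u$ with
$\lambda\ne0$, and put $\psi=(pu,qu)$ and $z=me^{-t}$. Equation
(\ref{H}) becomes
\begin{equation}
\frac{dp}{dz}=-\frac{i\lambda}{z}p+iq\,,\qquad
\frac{dq}{dz}=ip+\frac{i\lambda}{z}q\,.
\end{equation}
The incoming vacuum is defined by the solution of positive frequency in
the remote past, $p\simeq q\propto e^{iz}$, which is
\begin{equation}
p=\sqrt z\,H^{(1)}_{i\lambda+1/2}(z)\,,\quad
q=-i\sqrt z\,H^{(1)}_{i\lambda-1/2}(z)\,.
\end{equation}
The Hankel functions obey
$H^{(1)}_{-\alpha}=e^{i\pi\alpha}H^{(1)}_\alpha$, and for
${\rm Re}\,\alpha>0$ they behave as
$-i\Gamma(\alpha)(z/2)^{-\alpha}/\pi$ at small $z$. Hence
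$|q/p|\to e^{\pi\lambda}$ as $z\to0$, a thermal factor of the kind
familiar in this universe \cite{bd}. For the modes $u$ and $Cu$, Eq.\
(\ref{Delta}) gives
$|\langle a_1a_2\rangle_M|=|pq|/(|p|^2+|q|^2)$. We apply Eq.\
(\ref{swap}) to the massless evolutions of these modes in any fixed time
interval. Equation (\ref{odd}) then yields
\begin{equation}
\lim_{m\to0}(P_D-P_M)=\frac1{2\cosh^2\pi\lambda}\,.
\end{equation}
The physical energy of the modes is $|\lambda|e^t$, which is as large as
we please if the interval is late enough.

There remains the Lense-Thirring field of Ref.\ \cite{singh}. A source
that is set into rotation after $t=0$ is already covered by (A). If it
has always rotated, the initial state is the ground state of $H+Y$. Here
$Y$ is the Hermitian first-order operator due to the shift vector $X$.
It acts equally on both chiralities, and
$|Yu|\le c\,(|X||\nabla u|+|\nabla X||u|)$. Consider a regular star with
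$\rho\ge0$ that rotates slowly enough. Equation (\ref{hardy}) then gives
$\|N^{-1/2}Yu\|\le\epsilon\|Du\|$ with $\epsilon<1$. Equation (\ref{Q})
is replaced by
\begin{equation}
Q=(D-Y+iy)\,\mu^{-1}(D+Y-iy)+\mu\,.
\end{equation}
The terms linear in $Y$ are anti-Hermitian, so
${\rm Re}\,Q\ge(1-\epsilon^2)Q_0$ with $Q_0=(\Omega^2+y^2)/m$. This
implies $\|Q_0^{1/2}Q^{-1}Q_0^{1/2}\|\le(1-\epsilon^2)^{-1}$.
Integrating over $y$ and using the Schwarz inequality, we recover Eq.\
(\ref{SS}) with that extra factor. For $0\le t\le T$ the metric takes
the form (\ref{metric}) in coordinates carried along the normals to the
slices, and the rest of the proof is unchanged. Thus Eq.\ (\ref{A})
holds with $c_1$ replaced by $c_1/(1-\epsilon^2)$.

These results concern one mass eigenstate in a prescribed metric, with
spatially smeared weak couplings, and we have not optimized the constant
$B$. Within that framework the conclusion of (I) holds for a slowly
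rotating star to all orders, and the suppression is quadratic in $m/E$.
The exceptions found here give no support to the claim of Ref.\
\cite{singh}. They arise when the geometry has kept some modes
nonrelativistic for times long compared with $1/m$. A Majorana mass then
pairs active modes with each other, whereas a Dirac mass pairs them with
sterile ones, and this difference remains however small $m/E$ is at
detection.

\end{document}
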